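\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\ruled}{\mathfrak{ruled}}
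\newcommand{\TT}{\mathscr{T}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\db}{\mathrm{db}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title[Cubic birational maps and rational curves]{On cubic birational maps of $\mathbb{P}^3_\mathbb{C}$ and rational space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of \textsc{D\'eserti} and \textsc{Han} on the irreducible components of the set of birational maps of $\mathbb{P}^3_\mathbb{C}$ of bidegree $(3,d)$, $d\leq 5$. An adjunction formula and a single deformation of the preimage of a line replace the case by case study of the base curves.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:intro}

A birational map $\psi$ of $\PP^3=\PP^3_\CC$ need not have the same degree as its inverse; the pair $(\deg\psi,\deg\psi^{-1})$ is its bidegree. Let $\mathfrak{Bir}_3(\PP^3)$ be the set of birational maps of degree $3$, and let $\Bir_{3,d}(\PP^3)$ be the subset of those of bidegree $(3,d)$. Both carry the \textsc{Zariski} topology induced by the projective space of quadruples of cubic forms.

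The irreducible components of the analogous sets are known for the plane (\cite{BisiCalabriMella}) and for quadratic maps of $\PP^3$ (\cite{PanRongaVust}); quadratic maps of $\PP^4$ are the subject of the recent preprint \cite{GrassiMassarenti}. For cubic maps of $\PP^3$, \textsc{Hudson} listed seventy-five families (\cite[Table VI]{Hudson}), and \textsc{Pan} divided the maps of bidegree $(3,3)$ into three classes (\cite{Pan}). The components of $\Bir_{3,d}(\PP^3)$ for $d\leq 5$ were then found by \textsc{D\'eserti} and \textsc{Han} (\cite{DesertiHan}).

\begin{defi}
A cubic birational map is \textbf{\textit{ruled}} if the general surface of its linear system is ruled. The ruled maps of bidegree $(3,d)$ form the set $\ruled_{3,d}$.
\end{defi}

Our aim is a simpler proof of their main result.

\begin{theoalph}[\cite{DesertiHan}]\label{thmA}
For $2\leq d\leq 5$, one of the irreducible components of $\Bir_{3,d}(\PP^3)$ is $\ruled_{3,d}$.

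The number of other components is one for $d=3$, one for $d=4$, and three for $d=5$.

The closure in $\mathfrak{Bir}_3(\PP^3)$ of each irreducible component of $\Bir_{3,4}(\PP^3)$ meets $\ruled_{3,3}$.
\end{theoalph}

We obtain the second assertion in the following form.

\begin{theoalph}\label{thmB}
For $3\leq d\leq 5$ the irreducible components of $\Bir_{3,d}(\PP^3)$ other than $\ruled_{3,d}$ are distinguished by the strict transform $\cC$ of a general line under the inverse of their general element. They are
\begin{itemize}
\item[$\bullet$] for each $d$, a component of dimension $42-d$, for which $\cC$ is smooth;
\item[$\bullet$] for $d=5$, a component of dimension $36$, for which $\cC$ has a node;
\item[$\bullet$] for $d=5$, a component of dimension $38$, for which $\cC$ has a triple point.
\end{itemize}
\end{theoalph}

In the numbering of \cite{Hudson, DesertiHan} these are, in this order, the closures of the families $\mathcal{E}_2$, $\mathcal{E}_6$, $\mathcal{E}_{12}$, $\mathcal{E}_{23}$ and $\mathcal{E}_{13}$. The finer stratification by the genus of the base curve, also studied in \cite{DesertiHan}, is neither needed nor considered here.

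The only earlier proof of Theorem \ref{thmA} that we know is the original one. It treats the three bidegrees separately. In each of them it sorts the maps according to the singularities of $\cC$ and of the linear system, and describes the base curve linked to $\cC$. The resulting families are then compared by five specializations, some of which rest on explicit matrices.

Here the base curve is never classified. Adjunction on one cubic surface of the linear system gives an effective divisor $\Delta$ of degree $d-3$ on the normalization of $\cC$. The linear system is determined by $\cC$, by $\Delta$, and by a pencil of cubics through $\cC$. When $\cC$ has no triple point, one deformation, the same for all $d$, removes all its singularities except the double point onto which $\Delta$ may be contracted. Only the three cases of Theorem \ref{thmB} remain.

Several ideas are borrowed. Recovering the linear system by liaison (\cite{PeskineSzpiro}) from $\cC$, a pencil of cubics and a pencil of sections of $\omega_\cC(1)$ is done in \cite[\S 6]{DesertiHan} for some singular quintics. The invariants that separate the components (degree of the base scheme, common singular point, line in the base curve) also come from \cite[\S 3, \S 6]{DesertiHan}. Restricting the map to one surface of its linear system is \textsc{Cremona}'s classical method (\emph{see} \cite{Hudson}, and \cite{GrassiMassarenti} for a recent variant). Our deformation is modelled on the degeneration of a twisted cubic to a nodal plane cubic with an embedded point (\cite[III, Example 9.8.4]{Hartshorne}). No result of \cite{DesertiHan}, \cite{Hudson} or \cite{Pan} is used in the proofs.

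\subsection*{Organization of the article} Classical facts and the ruled maps occupy \S\ref{Sec:defnot}. In \S\ref{Sec:liaison} we encode a non-ruled map by a triple. In \S\ref{Sec:families} we describe three kinds of triples that give birational maps, and in \S\ref{Sec:deform} we show that the triple of any non-ruled map is a limit of these. Theorems \ref{thmA} and \ref{thmB} are deduced in \S\ref{Sec:components}.

\section{Notations and first properties}\label{Sec:defnot}

\subsection{Notations and classical facts}\label{subsec:facts}

Let $R_3$ be the space of cubic forms in $z_0,\ldots,z_3$, and let $\GG$ be the Grassmannian of its subspaces of dimension $4$. A surface and its equation are denoted by the same letter, and $h$ denotes the hyperplane class or any of its pull-backs. For a cubic birational map $\psi$, let $\Lambda_\psi\in\GG$ be the span of its components and $F_\psi$ its base scheme. The space $\Lambda_\psi$ determines $\psi$ up to left composition with $\mathrm{PGL}(4;\CC)$. Taking the span of four independent cubics is a locally trivial fibration with this group as fibre, so irreducible components can be read in $\GG$.

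An irreducible cubic surface is of one of the following three kinds (\cite{BruceWall}, \cite[Chapters 8 and 9]{Dolgachev}):
\begin{itemize}
\item[$\bullet$] it is singular along a line, and then it is ruled;
\item[$\bullet$] it is a cone over a smooth cubic curve, and then it is not rational;
\item[$\bullet$] it has at most \textsc{Du Val} singularities, and then it contains finitely many lines.
\end{itemize}
In the last case the minimal resolution is obtained by repeatedly blowing up singular points, and its canonical class is $-h$.

The general member of $\Lambda_\psi$ is irreducible and rational. By \textsc{Bertini}'s theorem it is smooth outside $F_\psi$, which contains finitely many lines. Hence $\psi$ is ruled if and only if all the members of $\Lambda_\psi$ are singular along a common line; otherwise the general member is normal. In particular $\ruled_{3,d}$ is closed in $\Bir_{3,d}(\PP^3)$.

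On a rational curve, a point of multiplicity $m$ contributes at least $m-1$ to the arithmetic genus, and at least $m(m-1)/2$ if the curve lies on a surface smooth at this point. A double point of a space curve has analytic equations $z=y^2-x^n=0$. There the quotient of the normalization by the local ring is generated by $y/x^r$, where $r=\lfloor n/2\rfloor$; it has length $r$ and annihilator $(x^r,y,z)$.

\begin{lem}\label{Lem:curves}
Let $\cC\subset\PP^3$ be an integral curve of degree $d\in\{3,4,5\}$ and arithmetic genus $g$, not contained in a plane if $d\geq 4$. Then $g\leq 1$ or $(d,g)=(5,2)$. Moreover
\begin{enumerate}
\item $\HH^1(\OO_\cC(nh))=0$ for $n\geq 1$, and $R_3\to\HH^0(\OO_\cC(3h))$ is onto, with kernel of dimension $19-3d+g$;
\item $\II_\cC(3h)$ is globally generated if $(d,g)\neq(5,0)$;
\item if $g=2$, then $\cC$ lies on a quadric that is smooth at the double points of $\cC$.
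\end{enumerate}
\end{lem}

\begin{proof}
The case of a plane cubic is clear. For a non-planar integral curve of degree $d\leq 5$, \textsc{Castelnuovo}'s bound reads $g\leq d-3$ (\cite[Chapter III]{Harris}), and $\HH^1(\II_\cC(nh))=0$ for $n\geq d-2$ (\cite[Theorem 1.1]{GLP}). Since $d>2g-2$, we get (1).

By \textsc{Castelnuovo}-\textsc{Mumford} regularity, (2) holds as soon as $\HH^1(\II_\cC(2h))=0$, which is the case for $d\leq 4$. Let $d=5$. Then $\cC$ lies on at most one quadric. If it lies on one, either it has type $(1,4)$ on a smooth quadric and $g=0$, or it is residual to a line in a cubic section and $g=2$. As $\mathrm{h}^0(\OO_\cC(2h))=11-g$, the restriction of quadratic forms to $\cC$ is bijective for $g=1$, and onto with a kernel of dimension $1$ for $g=2$. This gives (2), and the quadric in (3). If that quadric is a cone, the projection from its vertex maps $\cC$ onto a conic, so $\cC$ has odd multiplicity at the vertex.
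\end{proof}

\subsection{Ruled maps}\label{subsec:ruled}

Let $\delta$ be the line $z_0=z_1=0$. The blow-up of $\PP^3$ along $\delta$ is the bundle $\PP(\cV)$ over $\PP^1$, where $\cV=\OO(1)\oplus\OO\oplus\OO$. For $n\geq 0$ the sections of $\cV(n)$ are the forms $a+bz_2+cz_3$ of degree $n+1$ with $a$, $b$, $c\in\CC[z_0,z_1]$. For $n=2$ they are the cubics singular along $\delta$.

An injective homomorphism $M\colon\cV\to\cV(n)$ induces a birational self-map of $\PP(\cV)$, hence a birational map $\psi_M$ of $\PP^3$. Its components are the images under $M$ of the four coordinates. They have a common factor if and only if the $3\times 3$ matrix $M$ vanishes at some point of $\PP^1$; indeed a common factor involving $z_2$ or $z_3$ would force $M$ to have rank $1$.

Let $M\colon\cV\to\cV(2)$ be injective and nowhere zero. Its determinant has degree $6$. By the theory of elementary divisors
\begin{equation}\label{eq:coker}
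\mathrm{coker}\,M\simeq\OO_A\oplus\OO_{A+B},\qquad \deg A=k,\quad\deg B=6-2k,
\end{equation}
where $A$, $B$ are effective divisors and $A$ is the greatest common divisor of the $2\times 2$ minors. The adjugate of $M$, divided by an equation of $A$, is a nowhere zero homomorphism $\cV\to\cV(4-k)$ that induces $\psi_M^{-1}$. So $\psi_M$ belongs to $\ruled_{3,5-k}$.

\begin{eg}\label{Eg:ruled}
For a non-zero cubic form $c\in\CC[z_0,z_1]$ set
\[
\rho_c=(z_0^2z_2:z_0z_1z_2:z_1^2z_3:c).
\]
Up to the order of the summands the matrix is $\mathrm{diag}(z_0,z_1^2,c)$, so $k=\deg\gcd(c,z_0z_1^2)$. Thus each $\ruled_{3,d}$, $2\leq d\leq 5$, contains some $\rho_c$.
\end{eg}

\begin{lem}\label{Lem:ruled}
For $2\leq d\leq 5$ the ruled maps of bidegree $(3,d)$ form an irreducible set.
\end{lem}

\begin{proof}
As $\mathrm{PGL}(4;\CC)$ is irreducible and transitive on lines, it suffices to consider the maps $\psi$ with $\Lambda_\psi\subset\HH^0(\cV(2))$. Let $\cW\subset\cV(2)$ be the subsheaf generated by $\Lambda_\psi$. The map $\psi$ factors through a morphism $\PP(\cW)\to\PP^3$. So $\cW$ has rank $3$, and the degree of this morphism, which is $\deg\cW$, equals $1$. Being globally generated, $\cW$ is isomorphic to $\cV$, and $\Lambda_\psi=\HH^0(\cW)$.

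By \eqref{eq:coker} the spaces $\Lambda_\psi$ under consideration are therefore exactly the $\HH^0(\ker q)$, where $q\colon\cV(2)\to\OO_A\oplus\OO_{A+B}$ is onto, $k=5-d$, and $\ker q\simeq\cV$. The data $(A,B,q)$ with $q$ arbitrary form a vector bundle over $\PP^k\times\PP^{6-2k}$. Surjectivity of $q$ is an open condition. So is $\ker q\simeq\cV$, since for a bundle of rank $3$ and degree $1$ it means $\HH^1((\ker q)(-1))=0$.
\end{proof}

\section{Liaison and adjunction}\label{Sec:liaison}

\begin{defi}
Let $3\leq d\leq 5$. A \textbf{\textit{triple}} $(f,L,\Delta)$ of degree $d$ consists of
\begin{itemize}
\item[$\bullet$] a morphism $f\colon\PP^1\to\PP^3$, birational onto a curve $\cC$ of degree $d$;
\item[$\bullet$] a subspace $L\subset\HH^0(\II_\cC(3h))$ of dimension $2$ whose base scheme $\Gamma$ is a curve, reduced at the generic point of $\cC$;
\item[$\bullet$] an effective divisor $\Delta$ of degree $d-3$ on $\PP^1$.
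\end{itemize}
\end{defi}

Apart from the vanishing of $L$ on $\cC$ these conditions are open, so the triples form a quasi-projective variety $\TT_d$. As $L$ has no fixed plane, Lemma \ref{Lem:curves} applies to $\cC$.

Let $\cS$, $\cS'$ be a basis of $L$, and let $\Omega$ be a generator of $\omega_{\PP^3}(4h)$. The residue $P\mapsto\mathrm{Res}\,\frac{P\Omega}{\cS\cS'}$ identifies $\OO_\Gamma(3h)$ with $\omega_\Gamma(h)$, and $\HH^0(\OO_\Gamma(3h))=R_3/L$. The trace of the finite morphism $f\colon\PP^1\to\Gamma$ gives an injection
\begin{equation}\label{eq:trace}
f_*\,\omega_{\PP^1}(h-\Delta)\hookrightarrow\omega_\Gamma(h)\simeq\OO_\Gamma(3h).
\end{equation}
Its image is supported on $\cC$, and at a general point of $\cC$ it is the obvious identification of differential forms. The line bundle $\omega_{\PP^1}(h-\Delta)$ has degree $1$. We can thus define $\Lambda=\Lambda(f,L,\Delta)\in\GG$ by
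\[
L\subset\Lambda,\qquad\Lambda/L=\HH^0\big(\omega_{\PP^1}(h-\Delta)\big)\subset R_3/L.
\]
The last inclusion is the \textsc{Serre} dual of the pull-back $\HH^1(\OO_\Gamma(-h))\to\HH^1(\OO_{\PP^1}(\Delta-h))$. These two spaces have constant dimensions $18$ and $2$, so they form vector bundles in families. Hence $\Lambda(f,L,\Delta)$ depends algebraically on the triple.

When $\deg\Delta=2$, let $\PP^1_\Delta$ be the curve of arithmetic genus $1$ obtained from $\PP^1$ by contracting the scheme $\Delta$ to a reduced point. This point is a node or a cusp, and its local ring consists of the functions that are constant on $\Delta$.

\begin{pro}\label{Pro:triple}
Let $\psi$ be a non-ruled map of bidegree $(3,d)$, $d\leq 5$, and let $L\subset\Lambda_\psi$ be a general pencil. Then $d\geq 3$, and $\Lambda_\psi=\Lambda(f,L,\Delta)$ for some triple of degree $d$.

Moreover every normal surface $\cS\in L$ has at most \textsc{Du Val} singularities, and the strict transform $\cC_\cS$ of $\cC$ on its minimal resolution is either $\PP^1$ or, only if $d=5$, the curve $\PP^1_\Delta$.
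\end{pro}

\begin{proof}
The pencil $L$ corresponds to a general line $\ell\simeq\PP^1$ of the target. This line avoids the base locus of $\psi^{-1}$ and meets an open set on which $\psi^{-1}$ is an open immersion. So $f=\psi^{-1}\vert_\ell$ is birational onto a curve $\cC$ of degree $d$, and $\Gamma$ is reduced at the generic point of $\cC$.

Let $\cS$, $\cS'$ be any basis of $L$ with $\cS$ normal. The plane $\Pi\supset\ell$ corresponding to $\cS$ is mapped birationally to $\cS$ by $\psi^{-1}$. So $\cS$ is rational and has at most \textsc{Du Val} singularities. Blowing up points over $\Pi\smallsetminus\ell$ we get a smooth surface $X\supset\ell$ and a birational morphism $X\to\cS$. It factors through the minimal resolution $\widetilde{\cS}$, and $X\to\widetilde{\cS}$ is a sequence of blow-ups of points. If the $E_i$ are the total transforms of the exceptional curves, then $K_X=-h+\sum E_i$. Set $\Delta=\sum E_i\vert_\ell$. From $K_X\cdot\ell=-3$ we get
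\begin{equation}\label{eq:adj}
\deg\Delta=\sum E_i\cdot\ell=d-3\leq 2.
\end{equation}
The numbers $E_i\cdot\ell$ are the multiplicities of $\cC_\cS$ and of its strict transforms at the blown-up points. Hence $d\geq 3$. If $\cC_\cS$ is singular, then $d=5$ and $\cC_\cS$ has exactly one singular point. It is a double point, resolved by one blow-up, whose preimage is $\Delta$; that is, $\cC_\cS=\PP^1_\Delta$.

Let $P\in\Lambda_\psi$. The function $P/\cS'$ is a ratio of linear forms on $\Pi$, so on $X$ it has at most a simple pole along $\ell$, and no other pole. This has two consequences. First, since $\cS$ is normal, $P$ vanishes in $\OO_\Gamma$ at the generic point of every component of $\Gamma$ other than $\cC$. Second, since $\mathrm{Res}_\cS(\Omega/\cS)$ pulls back to a section of $\omega_X(h)$ with divisor $\sum E_i$, the form
\[
\mathrm{Res}_\ell\Big(\frac{P}{\cS'}\,\mathrm{Res}_\cS\frac{\Omega}{\cS}\Big)
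\]
is a regular section of $\omega_{\PP^1}(h-\Delta)$. Its image under \eqref{eq:trace} agrees with $P$ at all the generic points of $\Gamma$, hence everywhere, because $\Gamma$ has no embedded point. So $\Lambda_\psi\subset\Lambda(f,L,\Delta)$, and both spaces have dimension $4$. Finally $\Delta$ does not depend on $\cS$: it is the fixed divisor of the pencil $\Lambda_\psi/L\subset\HH^0(\omega_{\PP^1}(h))$.
\end{proof}

\begin{cor}\label{Cor:ruled}
For $2\leq d\leq 5$, the set $\ruled_{3,d}$ is not contained in the closure of its complement in $\Bir_{3,d}(\PP^3)$. Hence it is an irreducible component.
\end{cor}

\begin{proof}
If $\psi$ is not ruled, $F_\psi$ coincides with $\Gamma$ outside $\cC$ by Proposition \ref{Pro:triple}, so it contains a curve of degree $9-d$. Every plane section of $F_\psi$ is then infinite or of length at least $9-d$. By semicontinuity this property passes to limits.

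Now take $\rho_c\in\ruled_{3,d}$ as in Example \ref{Eg:ruled}. Two general members of its linear system meet along the strict transform of a line and along a curve of degree $9-d$, which has multiplicity at least $4$ along $\delta$. The one-dimensional part of $F_{\rho_c}$ is contained in the latter curve. Its ideal at the generic point of $\delta$ is $(z_0,z_1)^2$, which has colength $3$. So a general plane section of $F_{\rho_c}$ has length at most $8-d$, and $\rho_c$ is not a limit of non-ruled maps of bidegree $(3,d)$. The last assertion follows because $\ruled_{3,d}$ is closed and irreducible.
\end{proof}

\section{Three kinds of triples}\label{Sec:families}

Let us introduce the following sets of triples, on which $\cC$ has arithmetic genus $g=0$, $1$ and $2$ respectively:
\begin{itemize}
\item[$\bullet$] $\TT^\sm_d\subset\TT_d$, where $f$ is an embedding;
\item[$\bullet$] $\TT^\db\subset\TT_5$, where $f$ induces an embedding of $\PP^1_\Delta$;
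\item[$\bullet$] $\TT^\tr\subset\TT_5$, where $\cC$ has a triple point.
\end{itemize}

\begin{eg}\label{Eg:quintics}
Let $\cS$ be a smooth cubic surface, the blow-up of the plane at six general points $p_1,\ldots,p_6$. A general conic through $p_1$ gives a smooth rational quintic on $\cS$. A general nodal cubic through $p_1,\ldots,p_4$ gives a rational quintic on $\cS$ with one node. In both cases $\cS$ and any other cubic through the curve span a pencil whose base scheme is generically reduced along the curve, since $2\cdot 5>9$. So $\TT^\sm_5$ and $\TT^\db$ contain triples whose pencil has a smooth member.

If $a$ and $b$ are general forms of degrees $3$ and $5$ in $u_0$, $u_1$, then $(au_0^2:au_0u_1:au_1^2:b)$ parametrizes a non-planar quintic with a triple point whose three tangents are independent.
\end{eg}

\begin{lem}\label{Lem:families}
The sets $\TT^\sm_d$, $\TT^\db$ and $\TT^\tr$ are irreducible, of dimensions $34-d$, $28$ and $30$. For a general triple in any of them, $L$ contains a normal surface.
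\end{lem}

\begin{proof}
Consider first the pairs $(f,\Delta)$. For $\TT_d^\sm$ they vary in an open subset of $\PP^{4d+3}\times\PP^{d-3}$. Given a point $p$ and an effective divisor $D$ of degree $m\leq 3$ on $\PP^1$, the condition that a map of degree $5$ contracts $D$ to $p$ defines a linear subspace of codimension $3m$ in $\PP^{23}$. For $\TT^\db$ we take $D=\Delta$. For $\TT^\tr$ we take $m=3$ and leave $\Delta$ free; here $f$ determines $(D,p)$. In both cases the pairs vary in an open subset of a projective bundle over an irreducible base. This subset is non-empty by Example \ref{Eg:quintics}, and has dimension $17+2+3=22$, resp. $14+3+3+2=22$.

By Lemma \ref{Lem:curves} the pencils of cubics through $\cC$ form a Grassmann bundle over these spaces of pairs, with fibres of dimension $2(17-3d+g)$. The triples form an open subset of this bundle, and so do those for which $L$ contains a normal surface. The latter subset is not empty. For $\TT_5^\sm$ this is Example \ref{Eg:quintics}. In the other cases $\II_\cC(3h)$ is globally generated, and \textsc{Bertini}'s theorem applies.
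\end{proof}

\begin{pro}\label{Pro:bir}
For a general triple in $\TT^\sm_d$, $\TT^\db$ or $\TT^\tr$, the space $\Lambda=\Lambda(f,L,\Delta)$ defines a non-ruled birational map $\psi$ of bidegree $(3,d)$.
\end{pro}

\begin{proof}
Let $\tau\in\PP^1$ be general. Choose $P\in\Lambda\smallsetminus L$ whose class in $\HH^0(\omega_{\PP^1}(h-\Delta))$ vanishes at $\tau$, and set $N=L+\CC P$. Let $W$ be $\PP^3$ if $\cC$ is smooth. Otherwise let $W$ be the blow-up of the singular point $p$ of $\cC$, with exceptional plane $E$ of local equation $e$. We claim that \emph{$N$ and $\Lambda$ generate the same ideal sheaf on $W\smallsetminus\{f(\tau)\}$}.

Outside $\cC$ both generate $\II_\Gamma$. At a smooth point of $\cC$ other than $f(\tau)$, the section $P$ generates the image of \eqref{eq:trace}. It remains to look along $E$, and there we can use that $\II_\cC(3h)$ is globally generated.

\smallskip

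$\bullet$ \emph{Case of $\TT^\db$.} The point $p$ is a node, and the general pencil $L$ generates $\II_\cC$ at $p$. In analytic coordinates this ideal is $(z,xy)$. A generator of $\omega_\Gamma$ has a simple pole on each branch, whereas the forms in $\Lambda/L$ vanish on $\Delta=f^{-1}(p)$. So the elements of $\Lambda$ vanish to order at least $2$ on each branch, and $P$ to order exactly $2$. Thus $\Lambda\subset(z)+\II_p^2$, and $N$ generates an ideal $(z,xy,ax^2+by^2)$ with $a$, $b$ units. The initial forms of these three generators have no common zero on $E$. So the pull-back of this ideal contains $e^2$, hence contains $\Lambda$.

\smallskip

$\bullet$ \emph{Case of $\TT^\tr$.} In analytic coordinates $\II_\cC=(xy,yz,zx)$. The tangent cones of the members of $L$ form a general pencil of conics of $E$ through the three coordinate points, so they meet transversally at four points. Hence $L/e^2$ defines near $E$ four disjoint smooth branches transverse to $E$. They are the strict transforms of the branches of $\Gamma$, three of which belong to $\cC$. By transversality the ideal of $2\times 2$ Jacobian minors of $L$ vanishes to order exactly $2$ on each branch of $\Gamma$, so a generator of $\omega_\Gamma$ has a double pole on each. The elements of $\Lambda$ therefore vanish to order at least $2$ on the branches of $\cC$, which gives $\Lambda\subset\II_p^2$. They vanish identically on the fourth branch. Since $\Delta+\tau$ is disjoint from $f^{-1}(p)$, the order of $P$ on each branch of $\cC$ is exactly $2$. So $N/e^2$ generates the unit ideal at all points of $E$ but the fourth one. At that point it generates the ideal of the fourth branch, which contains $\Lambda/e^2$.

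\smallskip

This proves the claim. Choose coordinates on the target so that the first three components of $\psi$ span $N$, and let $G\subset W\times\PP^3$ be the closure of the graph of $\psi$. Locally on $W\smallsetminus\{f(\tau)\}$ the fourth component is a combination of the first three with regular coefficients, so no point of $G$ above this open set maps to $o=(0:0:0:1)$. Near $f(\tau)$ the curve $\Gamma$ is smooth and \eqref{eq:trace} is an isomorphism, so $\psi$ is regular and $N$ defines the reduced point $f(\tau)$. The fibre of $G\to\PP^3$ over $o$ is thus one reduced point. As $G$ is an irreducible projective threefold, $\psi$ is birational.

The curves of $F_\psi$ are the components of $\Gamma$ other than $\cC$. At their generic points the ideal of $F_\psi$ is generated by $L$, hence also by a general pencil of $\Lambda$. They therefore contribute $9-d$ to the degree of the base curve of such a pencil. So the strict transform of a general line has degree $d$, that is $\deg\psi^{-1}=d$. Finally $\psi$ is not ruled by Lemma \ref{Lem:families}.
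\end{proof}

\section{Deformation of the double points}\label{Sec:deform}

In this section $(f,L,\Delta)$ is a triple given by Proposition \ref{Pro:triple}. If $\cC$ has a point of multiplicity at least $3$, then by \S\ref{subsec:facts} it is a triple point and $d=5$, so the triple lies in $\TT^\tr$. We assume from now on that $\cC$ has at most double points.

Set $\cC'=\PP^1_\Delta$ if $d=5$ and $f$ factors through $\PP^1_\Delta$, and $\cC'=\PP^1$ otherwise. Let $f'\colon\cC'\to\PP^3$ be the induced map. The sheaf
\[
T=f'_*\OO_{\cC'}/\OO_\cC
\]
has length at most $2$ (Lemma \ref{Lem:curves}). We want to deform $f'$ into an embedding; the following lemma allows $L$ to follow.

\begin{lem}\label{Lem:jacobian}
The partial derivatives of the members of $L$ annihilate $T$.
\end{lem}

\begin{proof}
The normal members span $L$; let $\cS$ be one of them. By Proposition \ref{Pro:triple} the map $\cC_\cS\to\cC$ factors through $\cC'$. It thus suffices to show that the partial derivatives of $\cS$ annihilate $\OO_{\cC_\cS}/\OO_\cC\supset T$ at each point $p$ of its support. The surface $\cS$ is singular at $p$, which settles the case where this sheaf has length $1$ at $p$.

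Otherwise the length is $2$ and $\cC_\cS$ is smooth. Then $\cC$ has equations $z=y^2-x^n=0$ at $p$ with $n\in\{4,5\}$, and the annihilator is $J=(x^2,y,z)$. Write $\cS=az+b(y^2-x^n)$, where $a(p)=0$. All the partial derivatives lie in $J+(a)$, so it is enough to prove that $a\in J$. Blow up $p$ and consider the chart $y=xy_1$, $z=xz_1$. The strict transforms of $\cS$ and $\cC$ are
\[
\frac{a}{x}\,z_1+b\,(y_1^2-x^{n-2})=0\qquad\text{and}\qquad z_1=y_1^2-x^{n-2}=0.
\]
If $a\notin J$, then $a/x$ is a unit at the origin. The surface is then smooth at the origin, so it coincides there with the minimal resolution, while the curve is singular. This contradicts the smoothness of $\cC_\cS$.
\end{proof}

\begin{pro}\label{Pro:deform}
The triple $(f,L,\Delta)$ lies in the closure of $\TT^\sm_d$ if $\cC'=\PP^1$, and in the closure of $\TT^\db$ if $\cC'=\PP^1_\Delta$.
\end{pro}

\begin{proof}
We may assume that $T\neq 0$. By the local description of double points, $T\simeq\OO_Z$ for a subscheme $Z\subset\cC$ of length $1$ or $2$. Since $\HH^1(\OO_\cC(h))=0$, there is a section $s\in\HH^0(\OO_{\cC'}(h))$ that generates $T(h)$. For a general vector $v\in\CC^4$ consider
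\[
\theta\colon\HH^0(\II_\cC(3h))\to\HH^0(T(3h)),\qquad P\mapsto s\,\partial_vP.
\]
Lemma \ref{Lem:jacobian} gives $L\subset\ker\theta$. Let us check that $\theta$ is onto. If $Z$ is a reduced point, some cubic through $\cC$ is smooth at it, because double points are planar and $\II_\cC(3h)$ is globally generated. If $Z$ has length $2$, then $g=2$ and $\cC$ lies on a quadric $Q$ that is smooth along $Z$. For a linear form $l$ we have $\theta(lQ)=l\,s\,\partial_vQ$. Now $s\,\partial_vQ$ generates $T(2h)$, and linear forms restrict onto $\HH^0(\OO_Z(h))$.

View $f'$ as a quadruple of sections of $\OO_{\cC'}(h)$, and set $f'_t=f'+tsv$ for $t\in\CC$ near $0$. Composition with $f'_t$ is a linear map
\[
r_t\colon R_3\to\HH^0(\OO_{\cC'}(3h)),\qquad r_t(P)=P(f')+ts\,(\partial_vP)(f')+O(t^2).
\]
By Lemma \ref{Lem:curves} the image of $r_0$ is $\HH^0(\OO_\cC(3h))$ and its cokernel is $\HH^0(T(3h))$. Split the target as the direct sum of these two spaces. Then $r_t=(\alpha_t,t\beta_t)$ with $\alpha_t$, $\beta_t$ polynomial in $t$. The map $\alpha_0$ is onto, and the restriction of $\beta_0$ to $\ker\alpha_0$ is $\theta$. Therefore $(\alpha_t,\beta_t)$ is onto for all $t$ near $0$, including $t=0$. Its kernels form a vector bundle whose fibre at $0$ is $\ker\theta$. So $L$ extends to a family of pencils $L_t\subset\ker r_t$.

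For small $t\neq 0$ the map $r_t$ is onto. As $\OO_{\cC'}(3h)$ is very ample, $f'_t$ is then an embedding. Let $f_t$ be its composition with $\PP^1\to\cC'$. The remaining conditions in the definition of a triple are open, so $(f_t,L_t,\Delta)$ lies in $\TT^\sm_d$, resp. $\TT^\db$. It tends to $(f,L,\Delta)$ as $t$ tends to $0$.
\end{proof}

\section{Irreducible components}\label{Sec:components}

\subsection{The non-ruled components}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\mathbb{F}$ be the variety of flags $L\subset\Lambda\subset R_3$ with $\dim L=2$ and $\dim\Lambda=4$, and consider the morphism
\[
\TT_d\to\mathbb{F},\qquad(f,L,\Delta)\mapsto\big(L,\Lambda(f,L,\Delta)\big).
\]
Given a flag in its image, $\cC$ is one of the finitely many components of $\Gamma$, and once $f$ is chosen $\Delta$ is the fixed divisor of $\Lambda/L$. So the fibres are finite unions of free orbits of $\mathrm{Aut}(\PP^1)$. By Lemma \ref{Lem:families} the closures $Y^\sm_d$, $Y^\db$, $Y^\tr$ of the images of $\TT^\sm_d$, $\TT^\db$, $\TT^\tr$ are irreducible, of dimensions $31-d$, $25$, $27$.

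Let $Y_d$ be the closure of the set of all flags $(L,\Lambda_\psi)$ with $\psi$ non-ruled of bidegree $(3,d)$. Propositions \ref{Pro:triple}, \ref{Pro:bir} and \ref{Pro:deform} give
\[
Y_3=Y_3^\sm,\qquad Y_4=Y_4^\sm,\qquad Y_5=Y_5^\sm\cup Y^\db\cup Y^\tr.
\]
The projection $\mathbb{F}\to\GG$ is locally trivial with irreducible fibres of dimension $4$, and the non-ruled maps form an open subset of $\Bir_{3,d}(\PP^3)$. So the components of $Y_d$ correspond bijectively to the components of $\Bir_{3,d}(\PP^3)$ other than $\ruled_{3,d}$, and the dimension goes up by $15-4=11$. It only remains to exclude inclusions between the three sets that make up $Y_5$. In view of their dimensions $26$, $25$, $27$, there are three inclusions to consider.

\smallskip

$\bullet$ \emph{Neither $Y_5^\sm$ nor $Y^\db$ lies in $Y^\tr$.} Since $g\leq 2$, any surface through $\cC$ is singular at a triple point of $\cC$. So all the members of $L$ are singular for every flag of $Y^\tr$. This fails on $Y_5^\sm$ and on $Y^\db$ by Example \ref{Eg:quintics}.

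\smallskip

$\bullet$ \emph{$Y^\db$ does not lie in $Y_5^\sm$.} Take a triple in $\TT_5^\sm$. The components of $f$ span a subspace $U$ of codimension $2$ in the space of quintic forms in $u_0$, $u_1$. The requirement $u_0q$, $u_1q\in U$ imposes four linear conditions on a quartic form $q$, so it has a non-zero solution. The two corresponding planes meet in a line that cuts $\cC$ in length at least $4$, and so lies on every cubic through $\cC$. Hence the base locus of $L$ contains a line. This closed condition holds on the whole of $Y_5^\sm$.

On the other hand let $\cC\subset\cS$ be the nodal quintic of Example \ref{Eg:quintics}. In the usual basis $e_0,\ldots,e_6$ of $\mathrm{Pic}\,\cS$,
\[
3h-\cC=6e_0-2(e_1+e_2+e_3+e_4)-3(e_5+e_6).
\]
The quadratic transformations with indices $1,5,6$ and then $2,3,4$ turn this class into $2e_0-e_5-e_6$, the class of conics through two points in another plane model of $\cS$. So it contains an irreducible quartic. The union of $\cC$ and this quartic is cut out on $\cS$ by a cubic. We get a triple of $\TT^\db$ for which $\Gamma$ contains no line.
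\end{proof}

\subsection{From bidegree $(3,4)$ to bidegree $(3,3)$}

The following statement, together with Corollary \ref{Cor:ruled} and Theorem \ref{thmB}, completes the proof of Theorem \ref{thmA}.

\begin{pro}\label{Pro:inter}
The map $\rho=(z_0^2z_2:z_0z_1z_2:z_1^2z_3:z_1^3)$ belongs to $\ruled_{3,3}$ and to the closures of both components of $\Bir_{3,4}(\PP^3)$.
\end{pro}

\begin{proof}
In Example \ref{Eg:ruled} take $c=z_1(z_1+tz_0)^2$. The map $\rho_c$ lies in $\ruled_{3,4}$ for $t\neq 0$. For $t=0$ it equals $\rho$ and lies in $\ruled_{3,3}$.

The map $\rho$ is also the value at $t=0$ of
\[
\psi_t=\big(z_0z_2(z_0+tz_3):z_1z_2(z_0+tz_3):z_1^2z_3:z_1^3\big).
\]
By substitution one checks that
\[
\psi_t^{-1}=\big(z_0z_3Q:z_1z_3Q:z_1^3z_3:z_1z_2Q\big),\qquad Q=z_0z_3+tz_1z_2.
\]
Let $t\neq 0$. These quartics have no common factor, so $\psi_t$ has bidegree $(3,4)$. The three singular lines of the first component of $\psi_t$ pass through $(0:1:0:0)$, where the last component does not vanish. So $\psi_t$ is not ruled, and it lies in the other component of $\Bir_{3,4}(\PP^3)$.
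\end{proof}

\begin{thebibliography}{99}

\bibitem{BisiCalabriMella}
C.~Bisi, A.~Calabri, and M.~Mella.
\newblock On plane Cremona transformations of fixed degree.
\newblock {\em J. Geom. Anal.}, 25:1108--1131, 2015.

\bibitem{BruceWall}
J.~W. Bruce and C.~T.~C. Wall.
\newblock On the classification of cubic surfaces.
\newblock {\em J. London Math. Soc. (2)}, 19:245--256, 1979.

\bibitem{DesertiHan}
J.~D\'eserti and F.~Han.
\newblock On cubic birational maps of $\mathbb{P}^3_\mathbb{C}$.
\newblock {\em Bull. Soc. Math. France}, 144(2):217--249, 2016.
\newblock Section numbers refer to arXiv:1311.1891.

\bibitem{Dolgachev}
I.~V. Dolgachev.
\newblock {\em Classical algebraic geometry: a modern view}.
\newblock Cambridge University Press, 2012.

\bibitem{GrassiMassarenti}
G.~Grassi and A.~Massarenti.
\newblock Quadratic Cremona transformations of $\mathbb{P}^4$.
\newblock arXiv:2608.18646, 2026.

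\bibitem{GLP}
L.~Gruson, R.~Lazarsfeld, and C.~Peskine.
\newblock On a theorem of Castelnuovo, and the equations defining space curves.
\newblock {\em Invent. Math.}, 72(3):491--506, 1983.

\bibitem{Harris}
J.~Harris.
\newblock {\em Curves in projective space} (with the collaboration of D.~Eisenbud).
\newblock Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{Hartshorne}
R.~Hartshorne.
\newblock {\em Algebraic geometry}.
\newblock Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{Hudson}
H.~P. Hudson.
\newblock {\em Cremona transformations in plane and space}.
\newblock Cambridge University Press, 1927.

\bibitem{Pan}
I.~Pan.
\newblock Sur les transformations de Cremona de bidegr\'e $(3,3)$.
\newblock {\em Enseign. Math. (2)}, 43:285--297, 1997.

\bibitem{PanRongaVust}
I.~Pan, F.~Ronga, and T.~Vust.
\newblock Transformations birationnelles quadratiques de l'espace projectif complexe \`a trois dimensions.
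\newblock {\em Ann. Inst. Fourier}, 51(5):1153--1187, 2001.

\bibitem{PeskineSzpiro}
C.~Peskine and L.~Szpiro.
\newblock Liaison des vari\'et\'es alg\'ebriques. I.
\newblock {\em Invent. Math.}, 26:271--302, 1974.

\end{thebibliography}

\end{document}
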